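# Optimal Online Load Balancing with Many Choices

Claude

*Autonomous unpublished manuscript*

**Abstract.** Jobs arrive online and must be placed on unrelated machines so as to minimize the sum of the $p$-th powers of the loads. For $p=2$, the best published bounds on the randomized competitive ratio are $4$ and $4.69$. We determine the optimal ratio, for every real $p>1$, when jobs have many good choices. Against the average cost of $d$ schedules that disagree on every job, it tends to $(e-1)/(e^{1/p}-1)^p$ as $d$ grows. For $p=2$ this is about $4.083$. The proof combines a dependent rounding with a new deterministic algorithm for machines that have $K$ identical cores, which we show to be optimal for every $K$ and $p$. We also determine the optimal randomized ratio for online routing. There dependent rounding does not help, and the ratio for $p=2$ is exactly $5$.

## 1 Introduction

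In online load balancing on unrelated machines, each arriving job $j$ reveals its feasible machines and a weight $w_{ij}\ge0$ on each of them. It must be placed at once and cannot be moved. The cost is $\sum_i L_i^p$, where $L_i$ is the total weight on machine $i$. All ratios below refer to this sum, and randomized algorithms face an oblivious adversary.

For $p=2$, the greedy algorithm has ratio $3+2\sqrt2$ [AAG+95]. Caragiannis [Car08] showed that this is optimal among deterministic algorithms, and obtained ratio $5$ by independent rounding. Borst and Kashaev [BK25] reached $4.9843$ with dependent rounding and proved that the optimal fractional ratio is $4$. Huang, Patton, Yang and Zhao [HPYZ26] then reached $4.69$.

Borst and Kashaev ask how far randomization can go, and whether their approach extends to other norms. They locate the difficulty in jobs that are spread thinly over many machines. We give an optimal algorithm for the case in which the benchmark itself can be spread in this way.

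### 1.1 Our contributions

Fix $p>1$ and define
$$R(\theta)=\frac{\theta-1}{(\theta^{1/p}-1)^p},\qquad \theta_K=\Big(1+\frac1K\Big)^K .$$

Suppose first that each machine consists of $K$ identical *cores*. A job is placed on one core, and the cost is summed over all cores. The case $K=1$ is the usual problem.

**Theorem 1.** *For every $K\ge1$, the optimal deterministic competitive ratio with $K$ cores per machine is exactly $R(\theta_K)$. No randomized algorithm has ratio below $R(e)=\lim_K R(\theta_K)$.*

Our main result concerns the usual problem and does not require any two machines to be alike. Call two schedules *disjoint* if they place no job on the same machine. Let $\mathrm{OPT}_d$ be the least average cost of $d$ pairwise disjoint schedules. For example, if machines come in groups of $d$ identical copies, cyclic shifts show that $\mathrm{OPT}_d=\mathrm{OPT}$.

**Theorem 2.** *For every $\varepsilon>0$ there is a randomized online algorithm whose expected cost is at most $(R(e)+\varepsilon)\,\mathrm{OPT}_d$ for all $d\ge d_0(p,\varepsilon)$. For no $d$ can the factor be made smaller than $R(e)$.*

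The last result concerns the congestion model of [BK25, Appendix B]. There a job chooses one of several *sets* of machines and loads all of them, as in routing. Let $T_1,T_2,\dots$ be the points of a unit-rate Poisson process on $(0,\infty)$, and put
$$D=\sum_m e^{-T_m/p},\qquad C=\mathbb E D^p .$$

**Theorem 3.** *In the congestion model, independent rounding achieves ratio $C+\varepsilon$ for every $\varepsilon>0$. No randomized algorithm has ratio below $C$, even for routing in a directed acyclic graph when each request has the same weight on all arcs.*

| | $K=1$ | $K=2$ | $K=4$ | $R(e)$ | routing |
|---|---|---|---|---|---|
| $p=2$ | 5.828 | 5 | 4.556 | 4.083 | 5 |
| $p=3$ | 56.95 | 41.81 | 34.64 | 27.75 | 41.5 |

We do not determine the randomized ratio in the unrestricted case $d=1$, and we do not improve the bound $4.69$ there.

### 1.2 Our techniques

**Pricing load levels.** The deterministic algorithm is greedy for a potential that gives more weight to less loaded cores. This puts a price on every load level, and a job pays for the interval of levels that it fills. The key fact is that a cheapest interval always starts at the load of an actual core. We may therefore stack all jobs of an optimal core on top of one another and treat them as a single job.

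**Dependent rounding.** Each real machine simulates $K$ cores and secretly follows one of them. Several machines may then want the same job. To resolve this, each simulated job stands for a batch of real jobs, any one of which will do. What remains is an online matching problem with large degrees, which can be solved almost perfectly.

### 1.3 Related work

Theorems 1 and 2 are counterparts of the large-market results for $b$-matching [KP00], AdWords [MSVV07] and Display Ads [FKM+09]. The constant $\theta_K$ appears in [KP00], and [FKM+09] uses geometric weights on sorted values. Accounting level by level is used in [FHTZ20, HZZ20]. Our matching step adapts the marking technique of Cohen and Wajc [CW18]. For AdWords, the large-market ratio is not attainable in general [PZ26].

The case $K=1$ of the deterministic bound is due to Caragiannis [Car08]. He also analyzed independent rounding for the integers $2\le p\le137$, and we claim no numerical improvement on those bounds. What is new in Theorem 3 is the closed form for all real $p$, the congestion setting, and the matching lower bound. Makarychev and Sviridenko [MS18] used comparison with Poisson variables for offline problems of this kind.

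Our lower bounds build on the tournament and random-retirement instances of [Car08, BK25]. The network construction forces unique paths by using extreme directions, as in [Hes03].

### 1.4 Outline of the paper

Section 2 collects preliminaries. Sections 3, 4 and 5 give the three algorithms, and Section 6 proves the matching lower bounds.

## 2 Preliminaries

**The primal-dual scheme.** Each machine carries a potential $F=A+G$, where $A$ represents its cost and $G$ is a nondecreasing reserve. Jobs pay for the increases of $F$. We show that any set of jobs sharing a core in the optimum pays at most a multiple of its cost, plus that core's share of $G$. This is dual feasibility for the configuration LP. After summation the reserves cancel.

**Two standard tools.** Rosenthal's inequality [Ros70] states that independent nonnegative random variables satisfy
$$\mathbb E\Big(\sum_j\xi_j\Big)^p\le c_p\Big[\Big(\sum_j\mathbb E\xi_j\Big)^p+\sum_j\mathbb E\xi_j^p\Big].$$
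Mecke's formula [LP17, Theorem 4.1] gives, for measurable $f\ge0$,
$$\mathbb E\Big[D^{p-1}\sum_m f(T_m)\Big]=\int_0^\infty f(t)\,\mathbb E\big(D+e^{-t/p}\big)^{p-1}\,dt. \tag{1}$$

## 3 An optimal deterministic algorithm

Write $r=\theta_K^{1/p}$ and $R=R(\theta_K)$. For $k=0,\dots,K$, let
$$g_k=\frac{1-r^{1-p}}{r-1}\Big(1+\frac1K\Big)^{K-k},\qquad a_k=1+g_k .$$
The $a_k$ decrease, and they satisfy
$$a_{k-1}-a_k=\frac{g_k}{K},\qquad a_0=\frac{r^p-1}{r-1}\le ep,\qquad a_K=r^{1-p}a_0 .$$
By convexity, $(s+w)^p\le r^{p-1}s^p+\big(\tfrac r{r-1}\big)^{p-1}w^p$ for $s,w\ge0$. Multiplying by $a_K$ gives
$$a_K(s+w)^p\le a_0s^p+Rw^p. \tag{2}$$

For a machine with sorted core loads $q_1\le\dots\le q_K$, define
$$A(q)=\sum_{k=1}^K q_k^p,\qquad G(q)=\sum_{k=1}^K g_kq_k^p,\qquad F(q)=A(q)+G(q).$$
The *price* $\pi_q(w)$ is the least increase of $F$ caused by adding weight $w$ to one core and sorting again.

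> **Algorithm 1.** Place each job on a feasible machine of least price, using a core that attains this price.

Let $m(z)$ be the number of cores with load at most $z$, and put $\phi_q(z)=p\,z^{p-1}a_{m(z)}$. Since
$$F(q)=\int_0^\infty pz^{p-1}\sum_{k>m(z)}a_k\,dz,$$
raising a core from load $L$ to load $L+w$ increases $F$ by exactly $\int_L^{L+w}\phi_q$.

**Lemma 4.** *We have $\pi_q(w)=\min_{L\ge q_1}\int_L^{L+w}\phi_q$, where $L$ ranges over all reals. Consequently $\pi_q(w)\ge w^p$, and prices never decrease as loads grow.*

*Proof.* The function $P(L)=\int_L^{L+w}\phi_q$ is locally Lipschitz, and almost everywhere
$$P'(L)=pL^{p-1}\Big[a_{m(L+w)}\Big(1+\frac wL\Big)^{p-1}-a_{m(L)}\Big].$$
Between two consecutive core loads, $m(L)$ is constant, so the bracket is nonincreasing. Hence $P'$ can change sign only from positive to negative, and $P$ is smallest at an endpoint. For $L>q_K$ the bracket is nonnegative. The minimum is therefore attained at a core load.

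The bound $\pi_q(w)\ge w^p$ follows from $a_k\ge1$. When loads grow, $m$ decreases pointwise, so $\phi_q$ increases, and the range $L\ge q_1$ shrinks. ∎

**Lemma 5.** *If $w_1,\dots,w_n\ge0$ have sum $W$, then $\sum_j\pi_q(w_j)\le RW^p+G(q)/K$.*

*Proof.* Cut $[q_1,q_1+W]$ into intervals of lengths $w_1,\dots,w_n$. By Lemma 4, the sum of the prices is at most $\int_{q_1}^{q_1+W}\phi_q$. This is the increase of $F$ when $W$ is added to the lowest core.

The potential pairs decreasing coefficients with increasing loads, so any other pairing gives an upper bound on it. We use the order $q_2,\dots,q_K,q_1+W$. The increase is then at most
$$a_K(q_1+W)^p-a_0q_1^p+\sum_{k=1}^K(a_{k-1}-a_k)q_k^p .$$
By (2), this is at most $RW^p+G(q)/K$. ∎

**Proof of the upper bound in Theorem 1.** Let $y_j$ be the price paid by job $j$, and let $F_i,A_i,G_i$ denote final values. Then $\sum_jy_j=\sum_iF_i$.

By Lemma 4, $y_j$ is at most the final price of $j$ on its optimal machine. Apply Lemma 5 to the jobs of each core in the optimal schedule. Every machine has $K$ cores, so
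$$\sum_iF_i\le R\cdot\mathrm{OPT}+\sum_iG_i .$$
Thus $\sum_iA_i\le R\cdot\mathrm{OPT}$. ∎

## 4 A randomized algorithm for unrelated machines

We now return to machines with one core. Fix a small $\eta>0$ and let $B=\lceil\eta^{-4}\rceil$. Let $K$ be sufficiently large in terms of $p$ and $\eta$. Put $N=KB$ and assume $d\ge(1+1/\eta)N$. In this section, constants in $O(\cdot)$ depend only on $p$.

A job with weight zero on some feasible machine is placed there and ignored. We round all other weights up to powers of $1+\eta$, which loses a factor $(1+\eta)^p$. We may assume $\mathrm{OPT}_d<\infty$, so every job has at least $d$ feasible machines.

### 4.1 Tickets and batches

This part of the algorithm is deterministic. Each machine $i$ keeps $K$ *virtual* cores, with the prices of Section 3, and an account $Y_i$ that starts at zero.

> **Algorithm 2.** When job $j$ arrives, give one *ticket* to each of the $N$ feasible machines with the lowest prices. A machine $i$ that receives a ticket of weight $w=w_{ij}$ does the following.
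>
> 1. It calls the ticket *large* if $w^p>Y_i/\sqrt K$, and *small* otherwise.
> 2. It adds $1/B$ times the current price of $w$ to $Y_i$.
> 3. It collects small tickets of equal weight into consecutive *batches* of $B$ tickets. If this ticket opens a batch, it places a virtual job of weight $w$ on a cheapest virtual core.

Let $F_i,A_i,G_i$ refer to the final virtual loads. Let $H_i=\frac1B\sum w^p$, summed over the large tickets of $i$, and put $\Lambda_i=(A_i+H_i)/K$.

**Lemma 6.** *We have $\sum_i\Lambda_i\le(1+O(\eta))\,R(\theta_K)\,\mathrm{OPT}_d$.*

*Proof.* Let $y_j$ be the largest price among the tickets of $j$. Then $\sum_iY_i\le K\sum_jy_j$. At least $d-N$ of the $d$ disjoint schedules place $j$ on a machine without a ticket for $j$, and such a machine has price at least $y_j$. Applying Lemmas 4 and 5 to every machine in every schedule gives
$$(d-N)\sum_jy_j\le d\Big(R\cdot\mathrm{OPT}_d+\frac1K\sum_iG_i\Big).$$
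Therefore
$$\sum_iY_i\le(1+\eta)\Big(KR\cdot\mathrm{OPT}_d+\sum_iG_i\Big). \tag{3}$$

The large tickets of machine $i$ pay at least $H_i$. Since prices never decrease, a complete batch pays at least the increase of $F_i$ caused by its virtual job.

There is at most one incomplete batch of each weight. The virtual jobs of these batches thus have total weight
$$W\le(1+1/\eta)\,(Y_i/\sqrt K)^{1/p}.$$
By Lemmas 4 and 5, they increase $F_i$ by at most $RW^p+G_i/K$. For large $K$ we obtain
$$A_i+G_i+H_i\le(1+\eta)Y_i+\eta G_i .$$
Sum over $i$, substitute (3), and use $G_i\le ep\,A_i$. ∎

Large tickets may carry much of the cost, but they contribute little to the mean load.

**Lemma 7.** *The large tickets of machine $i$ satisfy $\frac1N\sum w\le p\,(2/\sqrt K)^{1-1/p}\,\Lambda_i^{1/p}$.*

*Proof.* Let $h$ be the running value of $H_i$ just after a large ticket of weight $w$, and let $\Delta h=w^p/B$ be its increment. Since $H_i\le Y_i$ at all times, we have $h\le2\sqrt K\,w^p$. Hence
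$$w/B\le(2\sqrt K/h)^{1-1/p}\,\Delta h .$$
Comparing the sum with an integral gives $\frac1B\sum w\le p\,(2\sqrt K)^{1-1/p}H_i^{1/p}$. Now divide by $K$. ∎

### 4.2 The dependent rounding

At the start, every machine independently picks a uniformly random *secret core* among its virtual cores. A batch is *live* if its virtual job lies on the secret core and the batch has not been marked. At its $t$-th ticket, a batch has *rate*
$$\rho_t=\frac{1-\eta}{B-(1-\eta)(t-1)}\le\frac1{\eta B}.$$

> **Algorithm 3.** After issuing the tickets of job $j$, let $S$ be the total rate of the live batches that contain one of them.
>
> 1. If $S\le1$, mark at most one of these batches, each with probability equal to its rate. If a batch is marked, assign $j$ to its machine and call $j$ *matched*.
> 2. If $S>1$, mark these batches independently, each with probability equal to its rate. The job is not matched.
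> 3. Independently of everything else, draw a *backup* ticket of $j$. The probabilities are proportional to $1$ for large tickets and $2\eta$ for small ones. If $j$ is not matched, assign it to the machine of the backup.

**Lemma 8.** *A job with $n$ small tickets is matched with probability at least $(1-2\eta)n/N$.*

*Proof.* The input determines all batches and their virtual cores. We may therefore define, from the start, the indicator $I_v$ that batch $v$ is live.

In both cases of the algorithm, a live batch is marked with probability exactly its rate. By induction, just before the $t$-th ticket of $v$,
$$\mathbb EI_v=\frac{B-(1-\eta)(t-1)}{N}.$$
Hence $s:=\mathbb ES=(1-\eta)n/N$.

Let $u,v$ be batches on different machines. Initially $I_u$ and $I_v$ are independent. Let $\rho,\rho'$ be their rates at some job, taking rate zero for a batch that is not involved. If both are live, both remain live with probability at most $(1-\rho)(1-\rho')$. Thus $\mathbb E[I_uI_v]\le\mathbb EI_u\,\mathbb EI_v$ at all times.

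The tickets of a job lie on different machines, so $\operatorname{Var}S\le s/(\eta B)$. If $S>1$, then $S-s\ge\eta S$, and therefore $S\le(S-s)^2/\eta^2$. The matching probability is
$$\mathbb E\big[S\,\mathbf 1_{S\le1}\big]\ge s-\frac{s}{\eta^3B}\ge(1-\eta)^2\,\frac nN .\qquad∎$$

### 4.3 The competitive ratio guarantee

**Lemma 9.** *Every machine satisfies $\mathbb EL_i^p\le(1+O(\eta^{1/p}))\,\Lambda_i$.*

*Proof.* Drop the index $i$. Each batch is marked at most once. The matched jobs therefore have total weight at most $Q$, the final load of the secret core, and $\mathbb EQ^p=A/K$.

Let $U_j$ indicate that $j$ is unmatched, and let $b_j$ indicate that its backup is on this machine. The $b_j$ are independent of each other and of $(Q,(U_j)_j)$.

If $j$ has $n$ small tickets, the normalizing constant in step 3 is $\nu=N-n+2\eta n\ge2\eta N$. Lemma 8 gives $\mathbb EU_j\le\nu/N$. Hence
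$$\begin{aligned}
&\text{for a small ticket:}&& \mathbb Eb_j\le\frac1N,&& \mathbb E[b_jU_j]\le\frac{2\eta}N;\\
&\text{for a large ticket:}&& \mathbb Eb_j\le\frac1{2\eta N},&& \mathbb E[b_jU_j]\le\frac1N.
\end{aligned}$$
Let $Z_s$ and $Z_\ell$ be the sums of $w_jb_jU_j$ over small and large tickets respectively. Let $\bar Z_s$ and $\bar Z_\ell$ be the corresponding sums of $w_jb_j$. Then $L\le Q+Z_\ell+Z_s$.

*Small tickets.* Each virtual job represents at most $B$ tickets. So the small tickets satisfy $\frac1N\sum w_j\le\mathbb EQ\le\Lambda^{1/p}$ and $\frac1N\sum w_j^p\le\Lambda$. Rosenthal's inequality gives $\mathbb E\bar Z_s^p=O(\Lambda)$. By independence,
$$\mathbb EZ_s^p\le\mathbb E\big[Z_s\bar Z_s^{p-1}\big]\le\frac{2\eta}N\sum_{\text{small}}w_j\,\mathbb E(w_j+\bar Z_s)^{p-1}=O(\eta\Lambda).$$

*Large tickets.* There is a constant $c=c(p,\eta)$ such that
$$(s+w)^p\le s^p+(1+\eta)w^p+c\,w\,s^{p-1}\qquad(s,w\ge0).$$
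This is clear when $s/w$ is small, and follows from the mean value theorem otherwise. Add the terms of $Z_\ell$ to $Q$ one at a time. Since $b_j$ is independent of $Q$ and the earlier terms, we get
$$\mathbb E(Q+Z_\ell)^p\le\frac AK+(1+\eta)\frac HK+\frac c{2\eta}\Big(\frac1N\sum_{\text{large}}w_j\Big)\,\mathbb E(Q+\bar Z_\ell)^{p-1}.$$
By Rosenthal's inequality and Lemma 7, $\mathbb E(Q+\bar Z_\ell)^p\le c'\Lambda$, where $c'$ depends only on $p$ and $\eta$. By Lemma 7 again, the last term above is at most $\eta\Lambda$ for large $K$. Thus $\mathbb E(Q+Z_\ell)^p\le(1+2\eta)\Lambda$.

Minkowski's inequality completes the proof. ∎

Lemmas 6 and 9, together with $R(\theta_K)\to R(e)$, prove the upper bound in Theorem 2.

## 5 An optimal algorithm for the congestion model

Job $j$ now chooses a set from a family $\mathcal S_j$ and adds $w_{ij}$ to every machine $i$ in that set. Define
$$\kappa(t)=\mathbb E\big(1+De^{t/p}\big)^{p-1},\qquad \bar\kappa(t)=\int_0^\infty e^{-s}\kappa(t+s)\,ds .$$
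Then $\bar\kappa'=\bar\kappa-\kappa$. Formula (1) with $f(t)=e^{-t/p}$ gives $\bar\kappa(0)=C$.

Put $y=De^{t/p}$. The function $u(t)=(1+y)^{p-1}$ satisfies
$$\frac{u'}u=\frac{(p-1)y}{p(1+y)},\qquad \frac{u''}{u'}=\frac{1+(p-1)y}{p(1+y)} .$$
The first ratio lies in $[0,1-1/p]$ and the second in $[0,1]$. It follows that
$$0\le\bar\kappa''\le\bar\kappa'\le\bar\kappa\le p\kappa. \tag{4}$$

Each machine keeps a step function $V$ on $(0,\infty)$, initially zero. Set
$$A=\int V^p\kappa,\qquad G=\int V^p\bar\kappa',\qquad F=A+G=\int V^p\bar\kappa .$$
To *push* $(W,x)$ means to shift $V$ to the right by $x$ and set it to $W$ on $(0,x]$. By (4), a push does not decrease $G$, and it increases $F$ by at most
$$(e^x-1)(CW^p+G). \tag{5}$$
The price of a weight $w>0$ is $\min_{W\ge w}\frac wW(CW^p+G)$. Weight zero has price zero and causes no push.

> **Algorithm 4.** Fix a large integer $N$. For each job, repeat the following $N$ times. Select a set of least total price, and on each of its machines push $(W,\,w/(NW))$, where $W$ attains the price. Then assign the job to the set selected in a uniformly random one of the $N$ rounds.

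**Lemma 10.** *Every machine satisfies $\mathbb EL^p\le A$.*

*Proof.* The load is a sum of independent scaled Bernoulli variables. A Bernoulli variable is dominated in convex order by a Poisson variable with the same mean. We may therefore replace the load by a sum of independent variables $w\cdot\mathrm{Poi}(1/N)$, one for each push.

Next, replace each occurrence of $w$ by $W$ with probability $w/W$, and by zero otherwise. By Jensen's inequality this does not decrease the $p$-th moment. The result has the law of $\sum_mV(T_m)$. Hölder's inequality gives
$$\Big(\sum_mV(T_m)\Big)^p\le D^{p-1}\sum_mV(T_m)^p\,e^{T_m(p-1)/p}.$$
By (1), the right side has expectation $\int V^p\kappa$. ∎

**Proof of the upper bound in Theorem 3.** By (5), a round increases $\sum_iF_i$ by at most $e^{1/N}/N$ times the price of the selected set. This price is at most that of the job's optimal set.

To bound the latter, take $W$ to be the optimal load of each machine in that set, and replace $G$ by its final value. On each machine the fractions $w/W$ sum to at most one, so
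$$\sum_i(A_i+G_i)\le e^{1/N}\Big(C\cdot\mathrm{OPT}+\sum_iG_i\Big).$$
By (4), $G_i\le(p-1)A_i$. Hence $\sum_iA_i\le(1+O(1/N))\,C\cdot\mathrm{OPT}$, and Lemma 10 applies. ∎

## 6 Lower bounds

The first two bounds rest on one observation: a job can be cheap only if it raises the logarithm of a load by a large amount.

**Lemma 11.** *Fix $\theta>1$ and put $\lambda(L)=\ln L$ for $L\ge1$. There are constants $c>0$ and $\lambda(0)<0$ such that, for all $L\in\{0\}\cup[1,\infty)$ and $w\ge1$,*
$$\frac{(L+w)^p-L^p}{w^p}\ \ge\ R(\theta)+c\Big(\frac{\ln\theta}p-\lambda(L+w)+\lambda(L)\Big).$$

*Proof.* For $L>0$, let $h=\ln(1+w/L)$ and $s=L/w=\sum_{k\ge1}e^{-kh}$. The left side equals
$$R(e^{ph})=p\int_0^1(s+u)^{p-1}\,du .$$
As a function of $h$, each $s+u$ is decreasing and log-convex. So $R(e^{ph})$ is decreasing and convex. Its tangent at $h=(\ln\theta)/p$ gives the claim. For $L=0$, take $\lambda(0)$ sufficiently negative. ∎

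### 6.1 A matching lower bound for deterministic algorithms

Start with $n$ active machines and run $T$ phases. Jobs of phase $t$ have weight $w_t=(1+1/K)^{t/p}$. A machine that is active after phase $t$ will hold one job from each phase so far. Its *state* $s\in[K]^t$ lists the cores that received them. Let $n_s$ be the number of machines that reach state $s$.

In phase $t$, do the following for each $s\in[K]^{t-1}$. Send $K\lfloor n_s/(K+1)\rfloor$ jobs, each feasible on those machines of state $s$ that have not yet received a job in this phase. Then retire the machines that received none.

The retired machines have enough cores to hold these jobs one per core. Phase $t$ has at most $n/w_t^p$ jobs, so $\mathrm{OPT}\le nT$.

For $s\in[K]^t$, put $\mu_s=n_sw_t^p/n$. For fixed $K$ and $T$,
$$\mu_s-O(1/n)\le\sum_{k}\mu_{sk}\le\mu_s .$$
In particular, the values $\mu_s$ with $s\in[K]^T$ sum to $1-O(1/n)$.

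Let $\Delta_t(s)$ be the increase in cost caused by the $t$-th job of state $s$. Then
$$\frac{\mathrm{ALG}}n=\sum_{t=1}^T\sum_{s\in[K]^t}\mu_s\frac{\Delta_t(s)}{w_t^p}\ \ge\sum_{s\in[K]^T}\mu_s\sum_{t=1}^T\frac{\Delta_t(s)}{w_t^p}.$$
Apply Lemma 11 with $\theta=\theta_K$ to the inner sum. The increases of $\lambda$ telescope on each core, and their total is at most
$$K\big(\ln(Tw_T)-\lambda(0)\big)=T\,\frac{\ln\theta_K}p+O(\log T).$$
The inner sum is therefore at least $T\,R(\theta_K)-O(\log T)$. Letting $n\to\infty$ and then $T\to\infty$ gives the lower bound $R(\theta_K)$.

### 6.2 A matching lower bound for randomized algorithms

Fix $K$ and an integer $1/\delta\ge2$. Start with $n=\delta^{-T}$ machines. In phase $t$ there are $n_t=n(1-\delta)^{t-1}$ active machines. Send $K\delta n_t$ jobs of weight $w_t=(1-\delta)^{-(t-1)/p}$, feasible on all of them. Then retire a uniformly random set of $\delta n_t$ active machines. Placing the jobs on the cores of these machines shows that $\mathrm{OPT}\le K\delta nT$.

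By Yao's principle it suffices to consider a deterministic algorithm. Let $\ell_t$ be the increase, during phase $t$, of the average of $\lambda$ over the active cores. Lemma 11 with $\theta=(1-\delta)^{-1/\delta}$ shows that the phase costs at least
$$Kn\Big[\delta R(\theta)+c\Big(\frac{\delta\ln\theta}p-\ell_t\Big)\Big].$$

Random retirement preserves the expectation of every average over the active cores. In particular, the expected average load after the last phase is $\delta\sum_tw_t$. Since $\lambda(L)\le\ln(1+L)$, Jensen's inequality gives
$$\sum_t\mathbb E\ell_t\le\ln\Big(1+\delta\sum_tw_t\Big)-\lambda(0)\le T\,\frac{\delta\ln\theta}p+O(\log T).$$
The ratio is thus at least $R(\theta)-O(T^{-1}\log T)$. Let $T\to\infty$ and then $\delta\to0$. This completes the proof of Theorem 1.

Taking $K=d$ and regarding each core as a machine gives instances with $\mathrm{OPT}_d=\mathrm{OPT}$. This completes the proof of Theorem 2.

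### 6.3 A matching lower bound for routing

We build a network in which every algorithm, seen from a typical arc, behaves like independent rounding.

**The network.** Fix integers $n,T,b$, and let $m$ be large. A *history* is a sequence
$$h=(\beta_1,\sigma_1,\dots,\beta_{t-1},\sigma_{t-1},\beta_t),\qquad t\le T,\quad \beta_s\in[b],\quad \sigma_s\in[n].$$
Write $h_s$ for its prefix ending in $\beta_s$, and $\mathcal H$ for the set of all histories.

Each history has a coloring $c_h:[m]\to[n]$ of $m$ *layers*. Put $\chi_{h,i}(k)=\mathbf 1[c_h(k)=i]-1/n$. We choose the colorings so that
$$\Big|\frac1m\sum_{k=1}^m\chi_{h,i}(k)\,\chi_{h',i'}(k)\,z^k\Big|\le m^{-1/3} \tag{6}$$
for all $h\ne h'$, all $i,i'$, and all $z$ with $z^{m+2}=1$. Independent uniform colorings have this property with high probability, by Hoeffding's inequality and a union bound over $O(m)$ conditions. Layer $k$ is *alive* at $h$ if $c_{h_s}(k)\ne\sigma_s$ for all $s<t$.

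Let $X=\mathbb Z_{m+2}^{\mathcal H}$, with unit vectors $v_h$. There is one *resource arc* at each location $(k,x)\in[m]\times X$. For every $h$ and $x$, add a source at $(0,x)$ and a sink at $(m+1,\,x+(m+1)v_h)$. Join them by $n$ paths, using new *connector arcs* of type $h$. Path $i$ visits, in increasing order of $k$, the resources $(k,x+kv_h)$ for which $k$ is alive at $h$ and $c_h(k)=i$.

The graph is acyclic, and these are the only paths from this source to its sink. Indeed, a connector of type $h'$ that advances $\Delta$ layers changes the second coordinate by $\Delta v_{h'}$. A path advances only $m+1$ layers in total, so it can reach the sink only through connectors of type $h$. At most one such connector leaves each resource.

We count costs on resources only. Subdividing each resource into many arcs makes the cost of the connectors negligible.

**The requests.** In phase $t$, draw $\beta_t$ uniformly. For every $x\in X$, send the request $(h_t,x)$ with weight $w_t=(1-1/n)^{-t/p}$. Then draw $\sigma_t$ uniformly. The offline solution routes all requests of the phase on color $\sigma_t$.

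Fix a deterministic algorithm and pick a uniformly random resource $(k,x)$. Let $J_t$ indicate that the algorithm routes request $(h_t,x-kv_{h_t})$ on color $c_{h_t}(k)$. Let $O_t$ indicate that $\sigma_t=c_{h_t}(k)$, and let $\tau$ be the first $t$ with $O_t=1$. On this resource, the offline load is $w_\tau\mathbf 1_{\tau\le T}$, and the algorithm's load is $\sum_{t\le\min(\tau,T)}w_tJ_t$.

**Lemma 12.** *Fix $n$ and $T$. As $m\to\infty$ and then $b\to\infty$, the law of $(J_1,O_1,\dots,J_T,O_T)$ tends to that of independent Bernoulli variables with mean $1/n$, uniformly over algorithms.*

*Proof.* Since $\sigma_t$ is drawn afresh, $O_t$ has mean $1/n$ and is independent of all earlier variables.

For $J_t$, condition on all draws before $\beta_t$. Each of the $b$ values of $\beta_t$ gives a history $h$. Let $u_{h,i}(x)$ indicate that the algorithm then routes $(h,x)$ on color $i$. In that case $J_t-1/n$ equals
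$$\varphi_h(k,x)=\sum_iu_{h,i}(x-kv_h)\,\chi_{h,i}(k).$$

Fourier expansion on $X$ gives
$$\mathbb E_x\big[u_{h,i}(x-kv_h)\,u_{h',i'}(x-kv_{h'})\big]=\sum_\xi\alpha_\xi z_\xi^k ,$$
where $z_\xi^{m+2}=1$. Here $\sum_\xi|\alpha_\xi|\le1$, by Parseval and Cauchy–Schwarz. So (6) implies $|\mathbb E_{k,x}[\varphi_h\varphi_{h'}]|\le n^2m^{-1/3}$ for $h\ne h'$. The average of the $b$ functions $\varphi_h$ therefore has $L^2$ norm at most
$$\gamma=(1/b+n^2m^{-1/3})^{1/2}.$$

Under our conditioning, an event $\mathcal E$ determined by the earlier variables depends only on $(k,x)$. Cauchy–Schwarz gives
$$\big|\Pr[\mathcal E,\,J_t=1]-\Pr[\mathcal E]/n\big|\le\gamma .$$
Remove the conditioning and use induction on $t$. ∎

**Proof of the lower bound in Theorem 3.** For every $t\le T$ we have $\Pr[\tau=t]\,w_t^p=1/(n-1)$. By Lemma 12 and Yao's principle, every competitive ratio is at least
$$\frac1T\sum_{t=1}^T\mathbb E\Big(\sum_{s=0}^{t-1}(1-1/n)^{s/p}\,\xi_s\Big)^p ,$$
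where the $\xi_s$ are independent Bernoulli variables with mean $1/n$. As $T\to\infty$, this tends to the $p$-th moment of the infinite sum. As $n\to\infty$, that sum converges in distribution to $D$. Fatou's lemma gives the bound $\mathbb ED^p=C$. ∎

## 7 Concluding remarks

When jobs have many good choices, the optimal ratio for the sum of squares is $(\sqrt e+1)/(\sqrt e-1)\approx4.083$. In routing, the ratio $5$ of independent rounding cannot be improved.

The main remaining question is whether $R(e)$ is attainable against $\mathrm{OPT}$ on every instance. By Theorem 1, a stronger lower bound would have to use instances that become easier when each machine and each job is replicated. A matching algorithm would need to round jobs with few good choices, where the concentration used in Lemma 8 fails.

## Use of AI tools

This paper was written by an AI system. The proofs have not been refereed or machine-checked.
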